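# A sharp symbol criterion for global bifurcation in nonlinear elliptic boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pejsachowicz gave a sufficient condition for local bifurcation in nonlinear elliptic systems with $q\equiv0 \pmod 4$ parameters. He assumed that near the boundary the leading interior coefficients do not depend on the parameter, and that certain symbols commute. We remove both assumptions, allow every $q$, and obtain a global branch, also for fully nonlinear problems. We prove a converse as well: when the criterion fails, a zero-order coupling to a parameter-independent elliptic system removes all bifurcation points.

## 1. Setting and results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary $\Gamma$ and inner unit normal $\mathbf n$. Connectedness is used only in Section 5. Let $\Lambda$ be a closed connected smooth manifold of dimension $q\ge1$ with a base point $\infty$, and put $U=\Lambda\setminus\{\infty\}$. The main case is $\Lambda=S^q$, $U=\mathbb R^q$.

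For $\lambda\in U$ and $u:\bar\Omega\to\mathbb R^m$ consider

$$
\mathcal F(\lambda,x,u,\dots,D^ku)=0\ \text{ in }\Omega,\qquad
\mathcal G^i(\lambda,x,u,\dots,D^{k_i}u)=0\ \text{ on }\Gamma\quad(1\le i\le r).\tag{1}
$$

Here $k\geq1$, and $\mathcal F,\mathcal G^i$ are smooth and vanish at $u=0$. Put $\kappa=\max(k,k_1,\dots,k_r)$. Let $T_\lambda=(L_\lambda,B_\lambda)$ be the linearization at $u=0$. "Elliptic" always includes the Shapiro–Lopatinskij condition. We assume:

* **(H1)** $T_\lambda$ is elliptic for all $\lambda\in U$.
* **(H2)** The coefficients of $T$ extend smoothly to $\Lambda\times\bar\Omega$, and $T_\infty$ is elliptic and uniquely solvable.

Fix an integer $l>\kappa+1+n/2$. The $T_\lambda$ are Fredholm operators of index $0$ from $X=H^l(\Omega;\mathbb R^m)$ to
$$Y=H^{l-k}(\Omega;\mathbb R^m)\times\prod_iH^{l-k_i-1/2}(\Gamma).$$
If $V\subset Y$ is finite-dimensional and $\operatorname{im}T_\lambda+V=Y$ for all $\lambda$, the spaces $E_\lambda=T_\lambda^{-1}V$ form a vector bundle. The index bundle is $\operatorname{Ind}T=[E]-\dim V\in\widetilde{KO}(\Lambda)$.

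The equation $J(\operatorname{Ind}T)=0$ means that some sphere bundle $S(E\oplus\mathbb R^j)$ is fibre homotopy trivial. By Dold's theorem [Do], this is equivalent to the existence of a map from it to a sphere that has degree $\pm1$ on each fibre.

For $4\mid q$, let $m(q/2)$ be the order of $J(S^q)$. Put $n(q)=m(q/2)$ if $q\equiv0\pmod 8$, and $n(q)=2m(q/2)$ if $q\equiv4\pmod 8$.

### Previous results

Pejsachowicz [P1] proved that $J(\operatorname{Ind}T)\ne0$ implies the existence of a bifurcation point. The best criterion in terms of the coefficients that I know of is the main theorem of [P3]. It assumes $\Lambda=S^q$, $4\mid q$, (H1), (H2) and

* **(H3)** The leading coefficients of $L_\lambda$ are independent of $\lambda$ near $\Gamma$, and the principal symbols of $L_\lambda$ and $L_\infty$ commute.

It gives a bifurcation point if a sum $\mu_i+\mu_b$ of two Bott–Fedosov degrees is not divisible by $n(q)$. The appendix of [P3] weakens "near $\Gamma$" to "on $\Gamma$".

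Other related work is as follows.

* The size of the set of bifurcation points is studied in [P2, W]. Relative index bundles are applied to first-order systems in [SSW].
* Global branches are known for compact perturbations of the identity [Al, Iz], for semilinear Fredholm maps [Ba], and for general Fredholm maps with one parameter [PR]. Global bifurcation is the first open question listed in [P1, §1.5].
* Ize [Iz] proved converse theorems in which the nonlinearity is an abstract map, not a differential operator.
* The complex index bundle of a general family of boundary problems is described K-theoretically in [MSS]. A formula for its Chern character, involving operator-valued boundary symbols, is given in [AM].

### New results

Let $\mathcal O\subset U\times C^\kappa(\bar\Omega;\mathbb R^m)$ be the open set of $(\lambda,u)$ such that the linearization of (1) at $tu$ is elliptic for all $t\in[0,1]$. Let $\mathcal Z$ be the set of smooth solutions in $\mathcal O$, with the $C^\infty$ topology. Let $\mathcal S$ be the closure in $\mathcal Z$ of the nontrivial solutions. Thus $\lambda$ is a bifurcation point exactly when $(\lambda,0)\in\mathcal S$.

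A **global branch** is a connected component of $\mathcal S$ that contains a trivial solution and a sequence $(\lambda_j,u_j)$ with one of these properties:

1. $\lambda_j\to\infty$;
2. $\|u_j\|_{C^{\kappa+1}}\to\infty$;
3. $(\lambda_j,u_j)$ converges in $U\times C^\kappa$ to a point outside $\mathcal O$.

The third alternative cannot occur if (1) is elliptic at every $u$, for example if it is semilinear.

A problem of the form (1) has **principal type $T$** if it satisfies (H1) and (H2), and the principal part of its linearization is the direct sum of that of $T$ and a possibly empty $\lambda$-independent one. In particular, (1) itself has principal type $T$.

In Section 2 we construct from the principal coefficients of $T$ an explicit matrix function and its class $\mathfrak s(T)\in\widetilde{KO}(\Lambda)$. For $\Lambda$ oriented and $q$ even we also define a number $\mu(T)$, by the integral formula (4).

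**Theorem 1.** *Assume (H1) and (H2). The following are equivalent.*

*(a) $J(\mathfrak s(T))\ne0$.*

*(b) Every problem of principal type $T$ has a global branch.*

*(c) Every problem of principal type $T$ has a bifurcation point.*

*For $\Lambda=S^q$, condition (a) holds in exactly the following cases:*

* *$q\equiv0,4\pmod8$ and $n(q)$ does not divide $\mu(T)$;*
* *$q\equiv1,2\pmod8$ and $\mathfrak s(T)\neq0$ in $\widetilde{KO}(S^q)=\mathbb Z/2$.*

The linear ingredient is the next theorem. In contrast with [MSS, AM], it determines the real class, which is needed for $q\equiv1,2\pmod 8$, and it uses only explicit finite matrices.

**Theorem 2.** *Under (H1) and (H2), $\operatorname{Ind}T=\mathfrak s(T)$. If $\Lambda$ is oriented and $q$ is even, then*
$$\mu(T)=\pm\langle\operatorname{ch}(\operatorname{Ind}T\otimes\mathbb C),[\Lambda]\rangle,$$
*with a sign depending only on orientation conventions.*

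Under (H3), [P3, §4] identifies $\mu_i+\mu_b$ with the same Chern number. So Theorem 1 contains the main theorem of [P3]. (For $n=1$ that theorem is vacuous; see the end of Section 2.)

The last result shows that the parameter dependence excluded by (H3) can carry the whole invariant. Let $\eta$ generate $KO^{-1}(\mathrm{pt})=\mathbb Z/2$, and recall that $\eta^3=0$.

**Theorem 3.** *Let $\alpha\in\widetilde{KO}(\Lambda)$ satisfy $\eta^{n-1}\alpha=0$, which is automatic for $n\ge4$. There is a family $T$ on $\Omega$ satisfying (H1) and (H2), with $\mathfrak s(T)=\alpha$, such that the boundary operator is independent of $\lambda$ and the interior operator is triangular with $\lambda$-independent diagonal.*

In particular, the $\mathbb Z/2$ criterion has examples with one parameter when $n\ge3$, and with two parameters when $n\ge2$.

## 2. The invariant

The construction is an explicit version, compatible with complex conjugation, of the deformation of Atiyah and Bott [AB].

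A matrix function of $\xi$ is **Real** if replacing $\xi$ by $-\xi$ conjugates it. Write $L_\lambda=\sum a_\alpha(\lambda,x)\partial^\alpha$. Its principal symbol $p(\lambda,x,\xi)=\sum_{|\alpha|=k}a_\alpha(i\xi)^\alpha$ is Real.

**Boundary data.** For $y=(\lambda,x,\xi')\in Z:=\Lambda\times S^*\Gamma$ put
$$p(y,\zeta)=\sum_{|\alpha|=k}a_\alpha(\lambda,x)(i\xi'+\zeta\mathbf n)^\alpha=\sum_{j=0}^kp_j(y)\zeta^j .$$
The matrix $p_k$ is real, invertible and independent of $\xi'$. Define $b(y,\zeta)$ in the same way from the principal parts of the rows of $B_\lambda$.

Let $A(y)$ be the $km\times km$ block companion matrix of $p_k^{-1}p(y,\zeta)$. Thus $p(y,\partial_s)v=0$ is equivalent to $\mathbf v'=A\mathbf v$, where $\mathbf v=(v,v',\dots,v^{(k-1)})$. By ellipticity, $A$ has no imaginary eigenvalue. Let $P$ be its Riesz projector for the half-plane $\operatorname{Re}\zeta<0$. The map $v\mapsto\mathbf v(0)$ identifies the space $M^+$ of solutions decaying as $s\to+\infty$ with $\operatorname{im}P$.

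Define $\beta:\mathbb C^{km}\to\mathbb C^r$ to be zero on $\ker P$ and to be $v\mapsto (b(y,\partial_s)v)(0)$ on $M^+$. The Shapiro–Lopatinskij condition says that $\beta|_{\operatorname{im}P}$ has an inverse $\beta^\dagger$. Then $\beta\beta^\dagger=I_r$ and $\beta^\dagger\beta=P$. Hence
$$P_\theta=\begin{pmatrix}\cos\theta\,\beta^\dagger\\ \sin\theta\, I_r\end{pmatrix}\begin{pmatrix}\cos\theta\,\beta&\sin\theta\, I_r\end{pmatrix},\qquad0\le\theta\le\pi/2,$$
is a path of projectors on $\mathbb C^{km+r}$ from $P\oplus0$ to $0\oplus I_r$.

Let $A^0$ be the block companion matrix of $(\zeta-1)^kI_m$. Set
$$
\begin{array}{lll}
A_t=\big((1-t)A+t(I-2P)\big)\oplus I_r,&C_t=\big((1-t)A^0+tI\big)\oplus I_r&(0\le t\le1),\\[2pt]
A_t=I-2P_{\pi(t-1)/2},&C_t=I&(1\le t\le2).
\end{array}
$$
No $A_t$ has an imaginary eigenvalue, and every $C_t$ has spectrum $\{1\}$. With $G=I_{(k-1)m}\oplus(-1)^kp_k\oplus I_r$, define the invertible matrices
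$$h_t(y,\zeta)=G\,(\zeta-A_t)(\zeta-C_t)^{-1},\qquad\zeta\in i\mathbb R,\quad 0\le t\le2.\tag{2}$$

Write a unit covector at $x\in\Gamma$ as $\xi=\cos\phi\,\xi'+\sin\phi\,\mathbf n$ with $|\phi|\le\pi/2$, and put $\zeta=i\tan\phi$. Since $h_t\to G$ as $\zeta\to\infty$, each $h_t$ is a continuous Real function on $\Lambda\times\Gamma\times S^{n-1}$.

**The ends of the path.** The matrices $\zeta-A$ and $\zeta-A^0$ have the same first $k-1$ block rows. They send the block column $(I,\zeta I,\dots,\zeta^{k-1}I)$ to $(0,\dots,0,p_k^{-1}p(y,\zeta))$ and $(0,\dots,0,(\zeta-1)^kI)$ respectively. So $h_0$ is block lower triangular, with diagonal
$$I_{(k-1)m}\oplus\frac{p(y,\zeta)}{(1-\zeta)^k}\oplus I_r=I_{(k-1)m}\oplus e^{ik\phi}p(\lambda,x,\xi)\oplus I_r .$$
At the other end, $h_2=G\,(I_{km}\oplus(-e^{2i\phi})I_r)$. Extend the path to $-2\le t\le3$ as follows.

* On $[-2,-1]$, put $h_t=I\oplus e^{i(t+2)k\phi}p\oplus I$.
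* On $[-1,0]$, multiply the off-diagonal blocks of $h_0$ by $1+t$.
* On $[2,3]$, put $h_t=G\,(I_{km}\oplus(-e^{2i(3-t)\phi})I_r)$.

This path joins $I\oplus p\oplus I$ to a matrix independent of $\xi$.

**The class.** Let $\mathbb B\subset\mathbb R^n$ be the closed unit ball. Define a Real map $\Sigma:\Lambda\times\partial(\bar\Omega\times\mathbb B)\to GL_{km+r}(\mathbb C)$ by
$$
\begin{aligned}
\Sigma(\lambda,x,\xi)&=I\oplus p(\lambda,x,\xi)\oplus I&&(x\in\bar\Omega,\ |\xi|=1),\\
\Sigma(\lambda,x,\rho\xi)&=h_{3-5\rho}(\lambda,x,\xi)&&(x\in\Gamma,\ |\xi|=1,\ 0\le\rho\le1).
\end{aligned}\tag{3}
$$
It defines a difference class $[\Sigma]\in KR(\Lambda\times T^*\Omega)$, where K-theory has compact supports. Extend this class by zero to $\Lambda\times T^*\mathbb R^n$, and apply the inverse of the Real Bott isomorphism $KO(\Lambda)\cong KR(\Lambda\times T^*\mathbb R^n)$ of [At]. The reduced part of the result is $\mathfrak s(T)$.

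**The number.** Let $\Lambda$ be oriented and $q$ even. Write $\Theta(g)=\operatorname{tr}(g^{-1}dg)^{q+2n-1}$, and put
$$\mu(T)=\frac{(q/2+n-1)!}{(2\pi i)^{q/2+n}(q+2n-1)!}\left(\int_{\Lambda\times\Omega\times S^{n-1}}\Theta(p)+\int_{Z\times i\mathbb R\times[0,2]}\Theta(h)\right).\tag{4}$$
Both domains are oriented, through (3), as parts of the boundary of $\Lambda\times\bar\Omega\times\mathbb B$.

For odd $n$ the first integral vanishes, because $p(-\xi)=(-1)^kp(\xi)$ and the antipodal map reverses the orientation of $S^{n-1}$. So in odd dimensions $\mu$ depends only on the boundary values of the coefficients. The same symmetry gives $\mu_i=0$ in [P3] when $n=1$, and in that case $S^*\Gamma$ is empty.

## 3. Proof of Theorem 2

Write $\equiv$ for equality in $KO(\Lambda)$ modulo trivial bundles. Extend $\mathbf n$ and $\phi$ to a collar of $\Gamma$. Let $\chi$ be a cutoff function supported in the collar and equal to $1$ near $\Gamma$.

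### 3.1 Tools

**The real family index theorem [AS].** For a family of real elliptic pseudodifferential operators on a closed manifold $M$, the index bundle in $KO(\Lambda)$ is the topological index of the symbol class in $KR(\Lambda\times T^*M)$. On classes supported over a coordinate chart, the topological index is the inverse Bott isomorphism.

**Boutet de Monvel's calculus [BM, Gr, RS].** For a function $c$ on $i\mathbb R$, let $W(c)=r^+c(\partial_s)e^+$ be the Wiener–Hopf operator on $\mathbb R_+$. Here $e^+$ is extension by zero and $r^+$ is restriction.

Operators of order and class zero act between spaces $L^2(\Omega)^N\oplus H^{-1/2}(\Gamma)^{N'}$. Each has an interior symbol $a$ and an operator-valued boundary symbol $\mathbf a$ on $S^*\Gamma$. These symbols are multiplicative, and the norm modulo compact operators equals $\max(\sup\|a\|,\sup\|\mathbf a\|)$. See [RS, §2.3.4.4, Theorem 1] or [MNS, §1.2]. So the norm closure of these operators, modulo compacts, is isometric to the closure of the set of symbols.

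That closure contains every continuous pair $(a,\mathbf a)$ such that $a(x,\mathbf n)=a(x,-\mathbf n)$ on $\Gamma$ and $\mathbf a-(W(a)\oplus0)$ is compact-valued. To see this, approximate $a$ by smooth symbols that equal a function of $x$ near $\xi=\pm\mathbf n$. Approximate the compact part by smooth finite-rank families with Schwartz kernels.

A continuous Real family of invertible pairs of this kind therefore has an index in $KO(\Lambda)$. Lift it continuously by the Bartle–Graves theorem, and average the lift with its complex conjugate. The result is a family of real Fredholm operators, unique up to compact ones. Its index is homotopy invariant, and additive under sums and products.

**Framed symbols.** Call $c$ *of minus type* if it extends holomorphically to $\operatorname{Re}\zeta<0$, continuously up to $i\mathbb R\cup\{\infty\}$. By the Paley–Wiener theorem, $W(c)W(c')=W(cc')$ for every bounded $c'$, and $W(c)e^{zs}=c(z)e^{zs}$ for $\operatorname{Re}z<0$. If $c$ is also invertible on $i\mathbb R\cup\{\infty\}$, then $W(c)$ is a surjective Fredholm operator.

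A *framed symbol* $(a,\tau)$ consists of

* a continuous invertible Real matrix function $a$ on $\Lambda\times\bar\Omega\times S^{n-1}$ that is of minus type over $\Gamma$, and
* a Real bundle isomorphism $\tau:\ker W(a)\to Z\times\mathbb C^r$.

Extend $\tau$ to a continuous Real family of bounded maps on $L^2(\mathbb R_+)$. Then $\big(a,\binom{W(a)}{\tau}\big)$ is an invertible pair. The extensions form a convex set, so its index $\operatorname{Ind}(a,\tau)$ is well defined. This index is invariant under homotopies of framed symbols, and under $\tau\mapsto-\tau$.

### 3.2 Reduction to order zero

We use the standard order reduction (cf. [Gr]). Choose $0\le\varphi\in C_c^\infty(0,\frac12)$ with integral $1$. Put $\psi(\zeta)=\int e^{\zeta s}\varphi(s)\,ds$ and $\ell(\zeta)=\psi(\zeta)-\zeta$. For $\operatorname{Re}\zeta\le0$ we have $|\psi|\le 1$ and $|\psi(\zeta)-1|\le|\zeta|/2$. Hence
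$$\ell=(1-\zeta)\varrho,\qquad|\varrho-1|\le\tfrac12,\qquad\varrho(\infty)=1,$$
and $\log\varrho$ is of minus type.

The homogeneous extension of $\ell$ is $|\xi'|\psi(i\xi_n/|\xi'|)-i\xi_n$. It is smooth for $\xi\ne0$ and agrees with $-i\xi_n$ to infinite order at $\xi'=0$. So its integer powers have the transmission property. Extend it over $\bar\Omega$ as $\ell=|\xi|\exp(\chi(-i\phi+\log\varrho))$.

Let $O_j$ be a real truncated operator in the calculus with principal symbol $\ell^j$. Its boundary symbol $W(\ell^j)$ has inverse $W(\ell^{-j})$. Therefore $O_{-l}:L^2\to H^l$ and $O_{l-k}:H^{l-k}\to L^2$ are Fredholm. The family
$$\operatorname{diag}\big(O_{l-k},\,((1-\Delta_\Gamma)^{(l-k_i)/2})_i\big)\circ T\circ O_{-l}$$
has order and class zero. Its index is $\equiv\operatorname{Ind}T$, since the outer factors do not depend on $\lambda$.

Its interior symbol is $p\ell^{-k}$, and its boundary symbol is
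$$w\mapsto\Big(W(p\ell^{-k})w,\ \big(b(\partial_s)W(\ell^{-l})w\big)(0)\Big).$$
The first component vanishes exactly when $W(\ell^{-l})w\in M^+$. The injective operator $W(\ell^{-l})$ acts on $M^+\cong\operatorname{im}P$ as the automorphism $\ell(A)^{-l}$. So the kernel of the first component is $M^+$, and it is framed by $\beta\ell(A)^{-l}$.

Replace $\log\varrho$ in the interior symbol by $\theta\log\varrho$, with $\theta$ going from $1$ to $0$. This multiplies the Wiener–Hopf operator on the left by an invertible operator, so the kernel does not change.

Both $\ell$ and $1-\zeta$ have holomorphic logarithms on $\operatorname{Re}\zeta<0$ that commute with conjugation. Interpolating the logarithms deforms the framing to $\beta(1-A)^{-k}$. After a possible change of sign we obtain
$$\operatorname{Ind}T\equiv\operatorname{Ind}\big(e^{ik\chi\phi}p,\ \beta(A-1)^{-k}\big),\tag{5}$$
where functions of $A$ are taken on $\operatorname{im}P$.

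### 3.3 Deformation at the boundary

For $-2\le t\le-1$ put $a_t=I\oplus e^{i(t+2)k\chi\phi}p\oplus I$. By inserting the path $h$ in the collar, continue this to a path of invertible Real symbols $a_t$, $t\le2$, with $a_t|_\Gamma=h_t$. For $-1\le t\le2$ these symbols are of minus type over $\Gamma$. We now frame them continuously.

For $-1\le t\le0$, triangularity gives $\ker W(h_t)=0\oplus M^+\oplus0$. Use the framing in (5).

For $0\le t\le2$, the map $\partial_s-C_t:H^1(\mathbb R_+)\to L^2(\mathbb R_+)$ is bijective, and
$$W(h_t)=G(\partial_s-A_t)(\partial_s-C_t)^{-1}.$$
The kernel consists of the functions $(\partial_s-C_t)e^{sA_t}c$, with $c$ in the stable subspace of $A_t$.

* For $t\le1$ this subspace is $\operatorname{im}P\oplus0$. Frame the kernel by $(\beta,0)c$.
* For $t\ge1$ it is $\operatorname{im}P_\theta$, where $\theta=\pi(t-1)/2$. Frame the kernel by $(\cos\theta\,\beta,\ \sin\theta\,I_r)c$.

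At $t=0$, the kernel element belonging to $v\in M^+$ is $(0,(\partial_s-1)^kv,0)$. So the framings agree at $t=0$, and they clearly agree at $t=1$. Thus $\operatorname{Ind}T\equiv\operatorname{Ind}(a_2,\tau_2)$, where the final kernel and its framing $\tau_2$ are independent of $\lambda$.

### 3.4 Passage to a closed manifold

The symbol $a'=I_{km}\oplus(-e^{2i\chi\phi})I_r$ is independent of $\lambda$, and $a_2=Ga'$ over $\Gamma$. Multiply the pair belonging to $(a_2,\tau_2)$ on the right by the inverse of the pair belonging to $(a',\tau_2)$. This changes the index by a trivial bundle and gives the pair $(a_2a'^{-1},\,G\oplus I_r)$.

Deform $a_2a'^{-1}$, keeping it fixed over $\Gamma$, to a smooth invertible Real symbol $a''$ equal to $G$ on a collar. The resulting pair is the symbol of $O_\lambda\oplus I$, where $O_\lambda$ is a real pseudodifferential operator on $\Omega$ that is multiplication by $G$ near $\Gamma$.

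Glue trivial bundles along $\Gamma$ by $G$, and extend $O_\lambda$ by the identity to $S^n\supset\Omega$. The index is unchanged, and the symbol class is the extension by zero of $[a'']\in KR(\Lambda\times T^*\Omega)$. By the real family index theorem, it remains to show that $[a'']=[\Sigma]$.

An interior symbol, together with a path from its boundary value to a $\xi$-independent matrix, defines a map on $\Lambda\times\partial(\bar\Omega\times\mathbb B)$ as in (3). The data $(a_t,h|_{[t,3]})$, $-2\le t\le2$, give a Real homotopy starting at $\Sigma$. The data $(a',G^{-1}h|_{[2,3]})$ are Real-homotopic to a constant, by scaling the exponents to zero. The quotient of $(a_2,h|_{[2,3]})$ by these data is $a_2a'^{-1}$ with the constant path $G$.

Hence $[\Sigma]=[a'']$, and $\operatorname{Ind}T\equiv\mathfrak s(T)$. Both classes have rank zero, so they are equal.

### 3.5 The integral formula

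The Chern character of the Bott class is a generator of the top compactly supported integral cohomology. So, up to sign, $\langle\operatorname{ch}(\operatorname{Ind}T\otimes\mathbb C),[\Lambda]\rangle$ is the value of $\operatorname{ch}[\Sigma]$ on $\Lambda\times T^*\Omega$.

By the standard formula for the Chern character of a clutching class (see [P3, §4]), this value is, up to sign, the constant in (4) times $\int\Theta(\Sigma)$. The formula applies because $\Sigma$ is Lipschitz and can be mollified.

It remains to see that the intervals $[-2,0]$ and $[2,3]$ contribute nothing. For a block triangular matrix, $\Theta$ is the sum of the forms of the diagonal blocks. A nonvanishing scalar factor does not change $\Theta$, since traces of positive even powers of a matrix $1$-form vanish. So on these intervals $\Theta(h)$ is pulled back from $\Lambda\times\Gamma\times S^{n-1}$. That manifold has dimension $q+2n-2$, so the form is zero. ∎

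### 3.6 The last assertion of Theorem 1

By [Ad, Q], $J$ is injective on $\widetilde{KO}(S^q)=\mathbb Z/2$ for $q\equiv1,2\pmod8$. For $4\mid q$, its kernel in $\widetilde{KO}(S^q)=\mathbb Z$ is $m(q/2)\mathbb Z$. In all other dimensions $\widetilde{KO}(S^q)=0$.

The complexification of a generator has Chern character $\pm1$ for $q\equiv0\pmod 8$, and $\pm2$ for $q\equiv4\pmod 8$. The assertion now follows from Theorem 2.

## 4. Global bifurcation: (a) implies (b)

Problems of the same principal type have the same index bundle, so it suffices to treat (1). Let $f:U\times X\to Y$ be the smooth map that (1) defines. We assume that there is no global branch and prove that $J(\operatorname{Ind}T)=0$.

The argument is a fibrewise Pontryagin–Thom construction. A related use of fibrewise degrees appears in [P0].

**Step 1: regularity.** A $C^{\kappa,1/2}$ solution at which the linearization is elliptic is smooth [ADN]. Hence $\mathcal Z=f^{-1}(0)\cap\mathcal O$.

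The $C^\kappa$ and $C^\infty$ topologies agree on $\mathcal Z$. Indeed, suppose $(\lambda_j,u_j)\to(\lambda,u)$ in the first topology, and put $w_j=u_j-u$. Taylor's formula gives
$$0=f(\lambda_j,u)+D_uf(\lambda_j,u)w_j+Q_j.$$
For an integer $s\ge l$, let $Y_s$ be defined like $Y$ with $s$ in place of $l$. The Moser inequalities give $\|Q_j\|_{Y_s}\le C_s\|w_j\|_{C^\kappa}\|w_j\|_{H^s}$. For large $j$, the linear elliptic estimate gives
$$\|w_j\|_{H^s}\le C_s\big(\|f(\lambda_j,u)\|_{Y_s}+\|w_j\|_{C^\kappa}\|w_j\|_{H^s}+\|w_j\|_{L^2}\big).$$
Absorbing the middle term shows that $w_j\to0$ in $H^s$.

It follows that every component of $\mathcal S$ meeting $U\times\{0\}$ is compact. Since alternatives 1 and 2 fail, any sequence in such a component has a subsequence converging in $U\times C^{\kappa,1/2}$. Since alternative 3 fails, the limit lies in $\mathcal O$, and hence in $\mathcal Z$. The convergence is then in $C^\infty$.

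**Step 2: isolating a compact set of zeros.** The space $\mathcal S$ is locally compact, by Lyapunov–Schmidt reduction. The set $\mathcal S\cap(U\times\{0\})$ is compact, because $T_\lambda$ is invertible near $\infty$. In a locally compact Hausdorff space, every compact component has a compact open neighbourhood. So there is a compact, relatively open set $K\subset\mathcal S$, possibly empty, that contains $\mathcal S\cap(U\times\{0\})$.

Choose an open neighbourhood $D$ of $\infty$ on which $T$ is invertible and which misses the projection of $K$. Let $\vartheta\in C_c^\infty(D)$ equal $1$ near $\infty$. The map
$$\tilde f(\lambda,u)=(1-\vartheta(\lambda))f(\lambda,u)+\vartheta(\lambda)T_\lambda u$$
is smooth on $\Lambda\times X$ and has linearization $T$.

The compact set $K_0=K\cup(\Lambda\times\{0\})$ is open in $\tilde f^{-1}(0)$. At points over $D$ this follows from the implicit function theorem. Near any other point of $K_0$ we have $\tilde f=f$, so nearby zeros are trivial or lie in $\mathcal S$. Moreover, such a point does not belong to the closed subset $\mathcal S\setminus K$ of $\mathcal Z$.

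**Step 3: reduction to finite dimensions.** By the definition of $\mathcal O$, the operators $D_u\tilde f(\lambda,tu)$ with $(\lambda,u)\in K_0$ and $0\le t\le1$ are Fredholm. They have index $0$ by continuity in $t$.

By compactness there are a subspace $V\subset Y$ of finite dimension $N$, and an open set $\mathcal N\supset K_0$, such that

* $\mathcal N\cap\tilde f^{-1}(0)=K_0$;
* for $(\lambda,u)\in\mathcal N$ and $0\le t\le 1$, the operator $D_u\tilde f(\lambda,tu)$ is Fredholm of index $0$ and transversal to $V$.

Then $M=\mathcal N\cap\tilde f^{-1}(V)$ is a manifold, and the projection $\pi:M\to\Lambda$ is a submersion with $N$-dimensional fibres. The spaces $D_u\tilde f(\lambda,tu)^{-1}V$ form a vector bundle over $M\times[0,1]$. At $t=1$ it is the vertical tangent bundle $T^vM$. At $t=0$ it is $\pi^*E$, where $E_\lambda=T_\lambda^{-1}V$. Therefore $T^vM\cong\pi^*E$.

**Step 4: collapse.** Choose an embedding $e:M\to\mathbb R^d$. Let $\nu$ be the orthogonal complement of $de(T^vM)$ in $M\times\mathbb R^d$. Then
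$$\pi^*E\oplus\nu\cong T^vM\oplus\nu\cong M\times\mathbb R^d.$$
Consider the map
$$\pi^*E\oplus\nu\to E\oplus\mathbb R^d,\qquad(z;w,y)\mapsto(w,e(z)+y).$$
It commutes with the projections to $\Lambda$, embeds the zero section, and is a local diffeomorphism along it. It therefore identifies a neighbourhood of $M\times\{0\}$ in $M\times\mathbb R^d$ with an open set $\mathcal U\subset E\oplus\mathbb R^d$.

Through this identification, define $\Psi:\mathcal U\to V\times\mathbb R^d$ by $\Psi(z,y)=(\tilde f(z),y)$. Its zero set is a copy of $K_0$, so it is compact. Choose a compact neighbourhood $Q\subset\mathcal U$ of the zero set, and $\varepsilon>0$ with $|\Psi|>\varepsilon$ on $\partial Q$.

Collapse the complement of the open $\varepsilon$-ball in $V\times\mathbb R^d$ to a point, and send everything outside $Q$ to that point. On the fibrewise one-point compactification of $E\oplus\mathbb R^d$ this gives a continuous map
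$$S(E\oplus\mathbb R^{d+1})\to S^{N+d}.$$
Over $\infty$, the map $\Psi$ has exactly one zero, and it is nondegenerate. So the degree is $\pm1$ on that fibre, and on every fibre because $\Lambda$ is connected. Thus $J(\operatorname{Ind}T)=0$. By Theorem 2, (a) fails. ∎

The implication (b)⇒(c) is immediate.

## 5. The converse: (c) implies (a)

Suppose $J(\operatorname{Ind}T)=0$. We construct a semilinear problem of principal type $T$ with no bifurcation point.

The difficulty is that the nonlinearity must act pointwise. We add unknowns that are forced to be almost constant, as in the shadow limit of reaction–diffusion systems. They make finitely many integrals of $u$ approximately available at every point.

### 5.1 An auxiliary operator

**Lemma.** *For each $k\ge1$ there are a real elliptic problem $(L^0,B^0)$ of order $k$ and index $0$, and a constant unit vector $e$, such that*

*(i) the kernel of $(L^0,B^0)$ is $\mathbb Re$;*

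*(ii) $B^0\omega=0$ implies $\int_\Omega\langle L^0\omega,e\rangle=0$.*

For $k=2$ one can take the Neumann Laplacian.

*Proof.* Let $\mathcal D=d-d^*$ act on differential forms of all degrees, with boundary operator $\iota_{\mathbf n}$. The target bundle $\bigwedge T^*\Gamma$ is trivial, because $\sigma\mapsto\sigma_{\rm even}+\mathbf n\wedge\sigma_{\rm odd}$ identifies it with $\Gamma\times\bigwedge^{\rm even}\mathbb R^n$. So this is a boundary operator of the kind allowed in (1).

Conjugation by $i^{\deg}$ turns $\mathcal D$ into $\pm i(d+d^*)$. The operator $d+d^*$ with the absolute boundary condition $\iota_{\mathbf n}\omega=0$ is elliptic and self-adjoint. Hence $\mathcal D$ with this condition is elliptic and skew-adjoint, and $(\mathcal D+1,\iota_{\mathbf n})$ is invertible.

Let $e$ be the $0$-form $1$, and let $\Pi$ be the projection onto forms of positive degree. Put
$$L^0=(\mathcal D+1)^{k-1}(\mathcal D+\Pi),\qquad B^0\omega=\Big(\iota_{\mathbf n}\omega,\ \big(\iota_{\mathbf n}(\mathcal D+1)^j(\mathcal D+\Pi)\omega\big)_{0\le j\le k-2}\Big).$$
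This is a composition of elliptic problems of index $0$.

If $\omega$ is in its kernel, then $(\mathcal D+\Pi)\omega=0$. Pairing with $\omega$ gives $\Pi\omega=0$. Then $d\omega=0$, so $\omega\in\mathbb Re$. Conversely, $e$ is in the kernel. This proves (i).

For (ii), use repeatedly that $\int\langle\mathcal D\sigma,e\rangle=0$ when $\iota_{\mathbf n}\sigma=0$, together with $\Pi e=0$. ∎

### 5.2 The system

A bar over a function denotes its mean over $\Omega$.

The boundary rows of order zero are pointwise linearly independent, by the Shapiro–Lopatinskij condition. So they map $X$ onto the corresponding factors of $Y$. By density and compactness, we can therefore choose smooth $R_1,\dots,R_N\in Y$, with zero components in those factors, that together with $\operatorname{im}T_\lambda$ span $Y$ for every $\lambda$.

Write $Rv=\sum v_jR_j$. When $v$ is a function, the products are taken pointwise. The spaces
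$$E_\lambda=\{(u,v)\in X\times\mathbb R^N:T_\lambda u=Rv\}$$
form a bundle of rank $N$ representing $\operatorname{Ind}T$. Appending elements $R_j=0$ adds trivial summands to $E$. So we may assume that $N\geq 2$ and that there is a map $S(E)\to S^{N-1}$ of degree $\pm1$ on each fibre.

Over a small disc around $\infty$, the map $(u,v)\mapsto v/|v|$ also has this property. After a reflection, the two maps are homotopic over the disc, by Hopf's theorem. We thus obtain a continuous map $\gamma:E\to\mathbb R^N$ that is positively homogeneous of degree one, is nonzero off the zero section, and equals $v$ for $\lambda$ near $\infty$.

By compactness, choose a smooth $N'\times m$ matrix function $\Phi$ on $\bar\Omega$ such that $(u,v)\mapsto(v,\overline{\Phi u})$ is injective on every $E_\lambda$. This identifies $E$ with a subbundle $E'\subset\Lambda\times\mathbb R^{N+N'}$. Write points of $\mathbb R^{N+N'}$ as $z=(v,w)$.

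Extend $\gamma-v$ from $S(E')$ to $\Lambda\times S^{N+N'-1}$ and approximate it by a smooth map, keeping it zero near $\infty$. Extending homogeneously, we get a map $\gamma:\Lambda\times\mathbb R^{N+N'}\to\mathbb R^N$ such that

* $\gamma$ is smooth for $z\ne0$ and positively homogeneous of degree one;
* $\gamma(\lambda,z)\neq0$ for $0\ne z\in E'_\lambda$;
* $\gamma(\lambda,z)=v$ for $\lambda$ in a neighbourhood $D$ of $\infty$.

Take $\vartheta\in C_c^\infty(D;[0,1])$ with $\vartheta(\infty)=1$, and set
$$g(\lambda,z)=\Big(\vartheta(\lambda)+(1-\vartheta(\lambda))e^{-1/|z|^2}\Big)\gamma(\lambda,z),\qquad g(\lambda,0)=0.$$
This function is smooth. For $z\ne0$ it is a positive multiple of $\gamma$, and $g(\infty,z)=v$.

Introduce new unknowns $\omega=(\omega^1,\dots,\omega^{N+N'})$. Put $z_j=\langle\omega^j,e\rangle$ and $z=(v,w)$. For $\varepsilon>0$ consider
$$T_\lambda u=Rv,\qquad L^0\omega^j=\varepsilon H_j\,e,\qquad B^0\omega^j=0,\qquad\text{where } H=\big(g(\lambda,z),\ w-\Phi u\big).\tag{6}$$
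This is a smooth differential boundary problem, defined for all $\lambda\in\Lambda$. All coupling terms are of lower order. So its principal part is that of $T\oplus(L^0,B^0)^{N+N'}$.

### 5.3 Absence of small solutions

**Claim.** *For small $\varepsilon>0$ and all $\lambda\in\Lambda$, the only smooth solution of (6) with $\|z\|_\infty\le1$ is zero.*

*Proof.* Otherwise there is a sequence of such nonzero solutions with $\varepsilon\to0$ and $\lambda\to\lambda_*$. We omit the sequence index. Put $\rho=\|u\|_{H^l}+\|\omega\|_{H^l}>0$.

The Moser inequality gives $\|H\|_{H^l}\le C\rho$. By part (i) of the Lemma and the elliptic estimate,
$$\|\omega^j-\bar z_je\|_{H^l}\le C\varepsilon\rho.\tag{7}$$
By part (ii),
$$\bar w=\overline{\Phi u},\qquad\int_\Omega g(\lambda,z(x))\,dx=0.\tag{8}$$

The sequence $(u,\bar v)/\rho$ is bounded. By (6) and (7), $(T_{\lambda_*}u-R\bar v)/\rho\to0$ in $Y$. Since $T_{\lambda_*}$ is Fredholm, a subsequence of $(u,\bar v)/\rho$ converges in $X\times\mathbb R^N$ to some $(u_*,v_*)\in E_{\lambda_*}$.

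By (7) and (8), $z/\rho$ converges uniformly on $\bar\Omega$ to the constant
$$z_*=(v_*,\overline{\Phi u_*})\in E'_{\lambda_*}.$$
If $z_*=0$, then $(u_*,v_*)=0$, and so $(u,\omega)/\rho\to0$ in $H^l$. This contradicts the definition of $\rho$. Hence $z_*\ne0$, and $\gamma_*=\gamma(\lambda_*,z_*)\ne0$.

Far enough along the sequence, $\langle\gamma(\lambda,z(x)/\rho),\gamma_*\rangle>0$ for every $x$. Since $g(\lambda,z(x))$ is a positive multiple of $\gamma(\lambda,z(x)/\rho)$, we get $\langle g(\lambda,z(x)),\gamma_*\rangle>0$ for every $x$. This contradicts (8). ∎

Fix such an $\varepsilon$. At $\lambda=\infty$ the system (6) is linear. It has index $0$, and it is injective by the Claim, so it is invertible. Thus (6) satisfies (H1) and (H2) and has principal type $T$. By the Claim it has no bifurcation point. This completes the proof of Theorem 1. ∎

The extra unknowns are part of the statement. I do not claim a converse for a fixed number of equations.

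## 6. Proof of Theorem 3

**Step 1: a symbol on the boundary.** Regard $\alpha$ as an element of $KO(U)$. Multiply it by the Real Bott class of a chart $\mathbb R^{n-1}\subset\Gamma$, and extend by zero. This gives a class $\sigma\in KR(U\times T^*\Gamma)$ with topological index $\alpha$.

The restriction of the Bott class to the zero section is the $(n-1)$-st power of an element of $KO^{-1}(\mathrm{pt})=\{0,\eta\}$. By hypothesis, $\sigma$ therefore maps to zero in the exact sequence
$$KR^{-1}(U\times S^*\Gamma)\to KR(U\times T^*\Gamma)\to KO(U\times\Gamma).$$
So $\sigma$ is the difference class of a Real map $\tau:\Lambda\times S^*\Gamma\to GL_N(\mathbb C)$ that equals $I$ for $\lambda$ near $\infty$.

**Step 2: a differential boundary condition.** We use polynomial approximation, as in [P3, §5], where the idea is credited to Atiyah.

By the Stone–Weierstrass theorem, approximate $\tau-I$ uniformly by $\sum_{|\delta|\le2d}c_\delta(\lambda,x)(i\xi')^\delta$. Here $d\ge1$, and the matrices $c_\delta$ are smooth and vanish near $\infty$. Averaging with the Real structure makes them real.

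With $\nabla'=\nabla-\mathbf n\partial_{\mathbf n}$, put
$$\mathcal B_\lambda=(1-\Delta_\Gamma)^d+\sum_{|\delta|\le 2d} c_\delta(\nabla')^\delta(-\partial_{\mathbf n})^{2d-|\delta|}$$
near $\Gamma$, and extend it by a cutoff to a differential operator on $\bar\Omega$.

Let $Q=1-\Delta$. For $|\xi'|=1$, its decaying model solutions are $e^{-s}c$ with $c\in\mathbb C^N$. The Lopatinskij matrix of $(Q,\mathcal B_\lambda|_\Gamma)$ is therefore $I+\sum c_\delta(i\xi')^\delta$, which is close to $\tau$. So this problem is elliptic. It is invertible at $\infty$.

Compose it with the inverse of the Dirichlet problem for $Q$. The result is triangular, with diagonal entries $I$ and $\mathcal B_\lambda\mathcal K|_\Gamma$, where $\mathcal K$ is the Poisson operator. The second entry is a real pseudodifferential operator on $\Gamma$ whose symbol is the Lopatinskij matrix. By [AS], $\operatorname{Ind}(Q,\mathcal B|_\Gamma)=\alpha$.

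**Step 3: moving the parameter into the interior operator.** For $u,w:\bar\Omega\to\mathbb R^N$ define
$$L_\lambda(u,w)=(Q^du,\ Q^dw-\mathcal B_\lambda u),\qquad B(u,w)=\big((Q^ju|_\Gamma)_{1\le j\le d-1},\ (Q^jw|_\Gamma)_{0\le j\le d}\big).$$
The operator $B$ does not depend on $\lambda$.

Subtract the trace of the second interior row from the boundary row $Q^dw|_\Gamma$. This is an automorphism of the target space, and it does not affect the Lopatinskij map. It replaces that row by $\mathcal B_\lambda u|_\Gamma$.

The resulting problem is block triangular. Its $w$-block is the $d$-fold iterated Dirichlet problem for $Q$, which is invertible. Its $u$-block is the composition of $(Q,\mathcal B_\lambda|_\Gamma)$ with the $(d-1)$-fold iterated Dirichlet problem. Hence $T=(L,B)$ is elliptic, is invertible at $\infty$, and has index bundle $\alpha$. By Theorem 2, $\mathfrak s(T)=\alpha$. ∎

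In these examples $\Theta(p)$ vanishes identically and the boundary operator is constant. Nevertheless, when $J(\alpha)\ne0$, every nonlinear problem with this linearization has a global branch.
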